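\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hook}[1]{\mathcal{H}_{#1}}
\newcommand{\LUF}{\mathsf{LUF}}
\newcommand{\HOOK}{\mathsf{HOOK}}
\newcommand{\REACH}{\mathsf{REACH}}

\title{The Longest Unbordered Factor Array\\ from the Suffix Tree Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word is \emph{unbordered} if none of its non-empty proper prefixes is also its suffix. The \emph{Longest Unbordered Factor Array} of a word $w$ of length $n$ stores the length of the longest unbordered prefix of every suffix of $w$. Kociumaka, Kundu, Mohamed, and Pissis [ISAAC 2018] computed it in $\Oh(n\log n)$ time with high probability, or in $\Oh(n\log n\log^2\log n)$ time deterministically. We give a short proof that $\Oh(n\log n)$ deterministic time and $\Oh(n)$ space suffice over any ordered alphabet. The algorithm evaluates one recurrence by divide and conquer and a second one by a single scan. Suffix tree construction is the only result used without proof.
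\end{abstract}

\section{Introduction}

Periods and borders describe the same phenomenon: a word of length $n$ has a period $p<n$ exactly when it has a border of length $n-p$. Consequently, no unbordered factor of a word is longer than its smallest period. Ehrenfeucht and Silberger~\cite{ES} asked when this bound is attained, and Holub and Nowotka~\cite{HN} gave an asymptotically tight answer.

The algorithmic study of unbordered factors is more recent. Loptev et al.~\cite{LKS} considered the average-case cost of finding a longest one, and Gawrychowski et al.~\cite{GKSS} obtained $\Oh(n^{1.5})$ time in the worst case. Kociumaka, Kundu, Mohamed, and Pissis~\cite{KKMP} then computed the longest unbordered factor at \emph{every} starting position in $\Oh(n\log n)$ time with high probability, or in $\Oh(n\log n\log^2\log n)$ time deterministically. They reduce the problem to finding certain positions called \emph{hooks}. A hook is found by repeatedly cutting off unbordered words, each located with a data structure for prefix-suffix queries. Partial results are shared through stacks, and the time bound follows from an analysis of how these stacks nest. Substituting the later prefix-suffix data structure of~\cite{KRRW}, which is built on string synchronizing sets, makes the $\Oh(n\log n)$ bound deterministic (see~\cite{Mieno}). Very recently, Mieno~\cite{Mieno} showed how to find the globally longest unbordered factors in $\Oh(n)$ time for integer alphabets. That algorithm does not compute the whole array.

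\medskip\noindent\textbf{Our Contribution.}
We give a simpler proof of the main theorem of~\cite{KKMP}, with the deterministic $\Oh(n\log n)$ bound. We keep the reduction to hooks, which we prove again, and replace the computation of the hooks. The new idea is that a hook need not be searched for. The hook of a position $j$ is either $j$ itself or a copy of the hook of an earlier position, namely the closest earlier occurrence of some prefix of $w[j\dd n]$. One integer comparison per candidate tells which hook to copy. This removes the prefix-suffix queries, as well as the stacks, the twin sets, and the amortised analysis of~\cite{KKMP}.

The candidates themselves are known objects. They correspond to the right closed repeats of Kosolobov~\cite{Kos}, a variant of the maximal closed substrings of Badkobeh et al.~\cite{BDFP}, and these papers list them in $\Oh(n\log n)$ time. We list them directly, in the order we need, using the induced suffix tree decomposition of Bille et al.~\cite{BGPS}.

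\medskip\noindent\textbf{Structure of the Paper.}
Section~\ref{sec:back} fixes the notation and states the problem. Section~\ref{sec:comb} proves the two recurrences. The algorithm is given in Section~\ref{sec:algo} and analysed in Section~\ref{sec:analysis}. Section~\ref{sec:final} mentions an open question.

\section{Background}\label{sec:back}

\noindent\textbf{Definitions and Notation.}
We fix a non-empty word $w=w[1\dd n]$ over a general ordered alphabet, in which two letters can be compared in constant time. A \emph{border} of a word is a \emph{non-empty} proper prefix that is also a suffix, and a word with no border is \emph{unbordered}. For $0\le e\le n$, a word \emph{ends at} $e$ if it is a suffix of $w[1\dd e]$. We write $\lcp(i,j)$ for the length of the longest common prefix of $w[i\dd n]$ and $w[j\dd n]$.

\medskip\noindent\textbf{Suffix Trees.}
The \emph{suffix tree} is the compacted trie of the words $w[i\dd n]\$$ for $1\le i\le n$, where $\$$ is a new letter. We identify the leaf of $w[i\dd n]\$$ with the position $i$. Each node $v$ stores the length $\depth(v)$ of the word that it spells. Thus the lowest common ancestor of two distinct leaves $i$ and $j$ has depth $\lcp(i,j)$.

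\begin{proposition}[\cite{McC}, with children kept in balanced search trees]\label{prop:st}
The suffix tree can be built deterministically in $\Oh(n\log n)$ time and $\Oh(n)$ space.
\end{proposition}

Let $T[a\dd b]$ be the tree formed by the leaves $a,\dots,b$ and their pairwise lowest common ancestors, with the ancestor relation and the depths of the suffix tree. It has at most $2(b-a)+1$ nodes. One traversal extracts it from the tree of any larger interval: drop the nodes with no leaf in $[a\dd b]$ and bypass those left with a single child.

\medskip\noindent\textbf{Problem Definition.}
The problem, as posed in~\cite{KKMP}, is the following.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Longest Unbordered Factor Array}\\
\textbf{Input:} A word $w[1\dd n]$.\\
\textbf{Output:} For each $i\in[1\dd n]$, the length $\LUF[i]$ of the longest unbordered prefix of $w[i\dd n]$.
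\end{minipage}}

\begin{example}\label{ex:main}
The table shows the output for $w=\texttt{abcbabaabc}$. Its last row lists the hooks, which are defined next.
\[
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&9&10\\\hline
w[i]&\texttt a&\texttt b&\texttt c&\texttt b&\texttt a&\texttt b&\texttt a&\texttt a&\texttt b&\texttt c\\
\LUF[i]&4&7&7&7&6&5&4&3&2&1\\
\hook{i}&1&2&3&4&5&4&7&5&9&10
\end{array}
\]
\end{example}

\section{Combinatorial Tools}\label{sec:comb}

We say that a position $j$ \emph{covers} $e\in[0\dd n]$ if some non-empty prefix of $w[j\dd n]$ ends at $e$. Equivalently, there is a position $p$, called a \emph{witness}, such that
\[
p\le e<p+\lcp(p,j).
\]
Every position $j$ covers $j,\dots,n$, and no position covers $0$.

\begin{definition}[Hook]
The \emph{hook} $\hook{j}$ is the smallest $q$ such that $j$ covers all of $q,\dots,n$.
\end{definition}

This is a reformulation of the hook of~\cite{KKMP}. We have $1\le\hook{j}\le j$, and $j$ does not cover $\hook{j}-1$. The lack of a witness for $\hook{j}-1$ can be stated as follows.

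\begin{observation}\label{obs:barrier}
If $p<\hook{j}$, then $p+\lcp(p,j)<\hook{j}$. In particular, every witness that $j$ covers a position $e\ge\hook{j}$ lies in $[\hook{j}\dd e]$.
\end{observation}

\noindent\textbf{From hooks to unbordered factors.}
The \emph{reference} of a position $i<n$ is the position $j\in[i+1\dd n]$ that maximises $\lcp(i,j)$, with ties resolved in favour of the largest $j$. The following recurrence is due to Kociumaka et al.~\cite[Section~3]{KKMP}.

\begin{lemma}\label{lem:luf}
Let $j$ be the reference of $i<n$, and let $\ell=\lcp(i,j)$. Then
\[
\LUF[i]=\begin{cases}
j+\LUF[j]-i&\text{if }\ell<\LUF[j],\\
\max(\LUF[j],\,\hook{j}-i)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $u$ be the longest unbordered prefix of $w[j\dd n]$. A border of a factor starting at $i$ also occurs to the right of $i$. Hence
\begin{equation}\label{eq:border}
\text{every border of $w[i\dd e]$ is a prefix of $w[j\dd n]$ of length at most $\ell$.}
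\end{equation}

\emph{Case $\ell<|u|$.} Put $m=j+|u|-1$. By~\eqref{eq:border}, a border of $w[i\dd m]$ would be a border of $u$, so $w[i\dd m]$ is unbordered. For $e>m$, the factor $w[j\dd e]$ has a border $z$. This border occurs to the right of $j$, so $|z|<\ell$ by the choice of $j$. Thus $z$ is a border of $w[i\dd e]$ too.

\emph{Case $\ell\ge|u|$.} Now $u$ occurs at $i$. Put $m=\max(i+|u|,\hook{j})-1$. If $m=i+|u|-1$, then $w[i\dd m]=u$ is unbordered. Otherwise $j$ does not cover $m$, and $w[i\dd m]$ is unbordered by~\eqref{eq:border}. Every $e>m$ is covered by $j$. The shortest non-empty prefix $z$ of $w[j\dd n]$ that ends at $e$ is unbordered, since a border of $z$ would be a shorter such prefix. So $z$ is a prefix of $u$, and therefore a border of $w[i\dd e]$, which is longer than $u$.

In both cases $\LUF[i]=m-i+1$.
\end{proof}

\noindent\textbf{From earlier hooks to later hooks.}
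The next lemma is the reason why hooks can be copied.

\begin{lemma}\label{lem:copy}
If $\hook{j}<j$ and $k$ maximises $\lcp(k,j)$ over $[\hook{j}\dd j-1]$, then $\hook{k}=\hook{j}$.
\end{lemma}

\begin{proof}
Let $q=\hook{j}$. Take $e\in[q\dd k-1]$ and a witness $p$ that $j$ covers $e$. By Observation~\ref{obs:barrier}, $q\le p<k$, so $\lcp(p,j)\le\lcp(k,j)$ and $w[p\dd e]$ is also a prefix of $w[k\dd n]$. Hence $k$ covers all of $q,\dots,n$.

Suppose that $k$ covers $q-1$ as well, so that some non-empty word $z=w[k\dd e]$ ends at $q-1$. As $e\ge q$, there is a witness $p\ge q$ that $j$ covers $e$. If $p\ge k$, then the prefix $w[p\dd e]$ of $w[j\dd n]$ is a suffix of $z$. If $p<k$, then $|z|<\lcp(p,j)\le\lcp(k,j)$, so $z$ is itself a prefix of $w[j\dd n]$. Either way $j$ covers $q-1$, a contradiction.
\end{proof}

It remains to recognise such a position $k$ without knowing $\hook{j}$.

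\begin{definition}[Neighbour]
A position $k<j$ is a \emph{neighbour} of $j$ if $\lcp(p,j)<\lcp(k,j)$ for all $p$ with $k<p<j$.
\end{definition}

\begin{lemma}\label{lem:hook}
Let $k_1<\dots<k_t$ be the neighbours of $j$. Put
\[
\ell_s=\lcp(k_s,j),\qquad r_0=0,\qquad r_s=\max(r_{s-1},\,k_s+\ell_s)\qquad(1\le s\le t).
\]
If $r_t<j$, then $\hook{j}=j$. Otherwise $\hook{j}=\hook{k_s}$ for the largest $s$ such that $\hook{k_s}>r_{s-1}$.
\end{lemma}

\begin{proof}
By definition, $\ell_1>\dots>\ell_t$. For $p<j$, the rightmost position that maximises $\lcp(\cdot,j)$ over $[p\dd j-1]$ is a neighbour of $j$. Thus
\begin{equation}\label{eq:dom}
\text{for each $p<j$ there is an index $x$ with $k_x\ge p$ and $\ell_x\ge\lcp(p,j)$.}
\end{equation}
Consequently, $r_t<j$ holds if and only if $p+\lcp(p,j)<j$ for all $p<j$. This says that $j$ does not cover $j-1$, that is, $\hook{j}=j$.

Now assume that $q=\hook{j}<j$. Let $s$ be the smallest index with $k_s\ge q$; it exists because $k_t=j-1$. By~\eqref{eq:dom}, $k_s$ maximises $\lcp(\cdot,j)$ over $[q\dd j-1]$. Lemma~\ref{lem:copy} and Observation~\ref{obs:barrier} give $\hook{k_s}=q>r_{s-1}$.

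Suppose that $\hook{k_y}>r_{y-1}$ for some $y>s$, and put $e=\hook{k_y}-1$. Then
\[
q\le k_s\le r_{y-1}\le e<j,
\]
so $j$ covers $e$, with a witness $p<j$. Choose $x$ for this $p$ by~\eqref{eq:dom}. We have
\[
k_x+\ell_x\ge p+\lcp(p,j)>e\ge r_{y-1},
\]
which forces $x\ge y$. Hence $\lcp(p,j)\le\ell_x\le\ell_y$, and $w[p\dd e]$ is a prefix of $w[k_y\dd n]$. So $k_y$ covers $e=\hook{k_y}-1$, which is impossible.
\end{proof}

\begin{example}
In Example~\ref{ex:main}, the neighbours of $j=8$ are $1,5,7$. They have $(\ell_1,\ell_2,\ell_3)=(3,2,1)$, so $(r_1,r_2,r_3)=(4,7,8)$. Since $\hook{5}=5>r_1$ and $\hook{7}=7\le r_2$, Lemma~\ref{lem:hook} yields $\hook{8}=\hook{5}=5$. Position $8$ is the reference of position $1$, so Lemma~\ref{lem:luf} yields $\LUF[1]=\max(3,5-1)=4$.
\end{example}

\section{Algorithm}\label{sec:algo}

The algorithm has three steps.
\begin{enumerate}
\item Build $T[1\dd n]$ and compute the largest leaf $M(v)$ in the subtree of each node $v$. For every node $v$ and child $c$ with $M(c)<M(v)$, record that $i=M(c)$ has reference $j=M(v)$ and that $\lcp(i,j)=\depth(v)$.
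\item Compute all hooks as described in Section~\ref{sec:hooks}.
\item Set $\LUF[n]=1$ and apply Lemma~\ref{lem:luf} for $i=n-1,\dots,1$.
\end{enumerate}

\subsection{Finding All Hooks (\textsc{FindHooks} Procedure)}\label{sec:hooks}

If the neighbours of $j$ arrive from left to right, then two numbers suffice to evaluate Lemma~\ref{lem:hook}. We keep the current value $r_s$ in $\REACH[j]$, and the last hook that passed the test in $\HOOK[j]$. The neighbours are supplied by a standard divide-and-conquer scheme: finish the left half of an interval, send its results to the right half, and then finish the right half. We fill $\REACH$ with zeros and call $\textsc{FindHooks}(1,n)$. Each recursive call first extracts its tree $T[a\dd b]$ from the tree of its caller.

\begin{algorithm}[ht]
\caption{Computing the hooks}
\begin{algorithmic}[1]
\Procedure{FindHooks}{$a,b$}
\If{$a=b$}
  \State \textbf{if} $\REACH[a]<a$ \textbf{then} $\HOOK[a]\gets a$\label{line:base}
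  \State \Return
\EndIf
\State $m\gets\lfloor(a+b)/2\rfloor$
\State \Call{FindHooks}{$a,m$}
\For{each node $v$ of $T[a\dd b]$, in post-order,}
  \If{$v$ has leaves below it in both $[a\dd m]$ and $[m+1\dd b]$}
    \State $k\gets$ the largest leaf below $v$ in $[a\dd m]$
    \State $j\gets$ the smallest leaf below $v$ in $[m+1\dd b]$
    \State \textbf{if} $\HOOK[k]>\REACH[j]$ \textbf{then} $\HOOK[j]\gets\HOOK[k]$\label{line:hook}
    \State $\REACH[j]\gets\max(\REACH[j],\,k+\depth(v))$\label{line:reach}
  \EndIf
\EndFor
\State \Call{FindHooks}{$m+1,b$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Analysis}\label{sec:analysis}

When Lines~\ref{line:hook}--\ref{line:reach} are executed, we say that $v$ \emph{offers $k$ to $j$}. Such a node is a common ancestor of $k$ and $j$, so $\depth(v)\le\lcp(k,j)$.

\begin{lemma}\label{lem:offers}
The positions offered to $j$ are exactly its neighbours, and they arrive in non-decreasing order. The first node that offers $k$ to $j$ has depth $\lcp(k,j)$.
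\end{lemma}

\begin{proof}
A pair $k<j$ is separated by exactly one call, in the sense that $a\le k\le m<j\le b$, and only this call can offer $k$ to $j$. A node $v$ of $T[a\dd b]$ does so if and only if $k$ and $j$ are below $v$ and no position strictly between them is. In that case $\lcp(p,j)<\depth(v)\le\lcp(k,j)$ for $k<p<j$, so $k$ is a neighbour of $j$. Conversely, if $k$ is a neighbour of $j$, then no position strictly between them is below their lowest common ancestor. This node therefore offers $k$ to $j$. It has depth $\lcp(k,j)$ and precedes the other common ancestors in post-order.

Within one call, the nodes making offers to $j$ are ancestors of $j$. They are visited from the bottom up, so $k$ does not decrease. All later offers to $j$ are made inside $\textsc{FindHooks}(m+1,b)$, so they offer positions larger than $m$.
\end{proof}

\begin{theorem}
For a word of length $n$ over a general ordered alphabet, the \textsc{Longest Unbordered Factor Array} problem can be solved deterministically in $\Oh(n\log n)$ time and $\Oh(n)$ space.
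\end{theorem}

\begin{proof}
\emph{Correctness.} Step~1 treats each $i<n$ once, at the lowest ancestor $v$ of $i$ that has a leaf larger than $i$. The positions $j>i$ maximising $\lcp(i,j)$ are exactly the leaves larger than $i$ below $v$, so $M(v)$ is the reference of $i$.

For Step~2, we show by induction on $j$ that $\HOOK[j]=\hook{j}$ from the end of the call $\textsc{FindHooks}(j,j)$ onwards. Every offer of $k$ to $j$ is made before that call and after $\textsc{FindHooks}(k,k)$, so it reads $\HOOK[k]=\hook{k}$. A repeated offer of $k$ changes nothing, because by Lemma~\ref{lem:offers} the first one leaves $\REACH[j]\ge k+\lcp(k,j)\ge\hook{k}$. By the same lemma, the first offers are $k_1,\dots,k_t$, in this order and with depths $\ell_1,\dots,\ell_t$, in the notation of Lemma~\ref{lem:hook}. The first offer of $k_s$ thus copies $\hook{k_s}$ exactly when $\hook{k_s}>r_{s-1}$, and then sets $\REACH[j]=r_s$. Finally, Line~\ref{line:base} sets $\HOOK[j]=j$ if $r_t<j$. By Lemma~\ref{lem:hook}, the resulting value is $\hook{j}$.

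Step~3 is correct by Lemma~\ref{lem:luf}.

\emph{Complexity.} The suffix tree is built by Proposition~\ref{prop:st}. The rest of Step~1 and all of Step~3 take $\Oh(n)$ time. In \textsc{FindHooks}, the largest leaf in $[a\dd m]$ and the smallest leaf in $[m+1\dd b]$ below a node are obtained from the corresponding values at its children. Apart from the recursion, a call therefore consists of a constant number of traversals of a tree of size $\Oh(b-a+1)$. Each of the $\Oh(\log n)$ levels of the recursion costs $\Oh(n)$ time. Only the trees of the active calls are stored, and their sizes decrease geometrically, so the space is $\Oh(n)$.
\end{proof}

\section{Final Remark}\label{sec:final}

Some words have $\Omega(n\log n)$ right closed repeats~\cite{Kos}, and each of these gives a different pair of a position and its neighbour. A faster algorithm would therefore have to avoid listing all neighbours. We do not know whether the linear time achieved in~\cite{Mieno} for the maximum entry over integer alphabets is possible for the whole array.

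\end{document}
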